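# Division by $n$ in a single auction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, without the axiom of choice, that an injection $n\times A\to n\times B$ yields an injection $A\to B$ for every positive integer $n$. The elements of $A$ bid for the elements of $B$ in an auction where winners compensate losers. Each loss raises the loser's next bid, and a bid has only $n^2$ possible values, so everyone eventually stops losing. The proof uses no induction on $n$, takes only one limit, and leaves no exceptional elements to deal with afterwards.

## 1. The theorem and earlier proofs

We work without the axiom of choice and identify $n$ with $\{0,\dots,n-1\}$.

> **Theorem.** Let $n\ge 1$ be an integer, and let $A$ and $B$ be arbitrary sets. From an injection $f\colon n\times A\to n\times B$ one can explicitly define an injection $g\colon A\to B$.

This is Theorem 1 of Doyle and Qiu [3]. Their Theorem 2, the version for bijections, follows at once. Apply the Theorem to $f$ and to $f^{-1}$, and then use the Cantor–Bernstein theorem, which says that injections $A\to B$ and $B\to A$ yield a bijection, without choice.

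Bernstein [1] proved the version for bijections when $n=2$ and outlined the general case. Sierpiński [8, 9] published proofs of both versions for $n=2$. Lindenbaum and Tarski [5] announced the general theorem in 1926, and Tarski [10] published the first full proof in 1949. Doyle and Conway [2] gave a simpler one.

The simplest proof known to me is that of Doyle and Qiu [3], presented in detail by Schwartz [7]. See also the account of this history by Lutz [6]. Doyle and Qiu regard $f$ as a deal of cards in $n$ suits and play an infinite game with two alternating swap rules. They use the game in two ways.

- **Long Division** ([3, §1], [7]) shows that every hand stabilizes and that one suit can be discarded from the limiting deal. This reduces $n$ to $n-1$, and a new infinite game is started from the limit of the old one.
- **Short Division** ([3, §4]) plays only one game, but some cards may wander forever. A second argument finds room for them, by applying the pigeonhole principle to their tracks and then making a succession of Hilbert hotel shifts.

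**What is new.** The proof below obtains $g$ directly from one process, so it needs neither the recursion of Long Division nor the second stage of Short Division. It rests on one count and one inequality, and it quotes no other result. It also shows that the provisional image of each $a\in A$ changes at most $n(n-1)$ times. Doyle and Qiu state that Short Division can be reorganized to use a single limit, but they call this trickier and omit the details [3, §7.5].

**What is borrowed.** Viewing $f$ as a deal and rearranging it in simultaneous rounds comes from [3]. So does the idea of using the spare cards of a successful claimant to redirect an unsuccessful one. Holding the best offer until a better one arrives is the deferred acceptance method of Gale and Shapley [4]. The new idea is that everyone bids his *lowest* card while the *highest* bid wins. Any card that a winner can give a loser is then better than the card the loser bid.

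## 2. The proof

Call the elements of $A$ *guests* and the elements of $B$ *rooms*. Call $(s,b)\in n\times B$ the *ticket of grade $s$ for room $b$*. Each room thus has $n$ tickets, one of each grade.

Every guest $a$ has $n$ pockets, numbered $0,\dots,n-1$, and starts with the ticket $f(p,a)$ in pocket $p$. Since $f$ is injective, no ticket is in two places.

A ticket of grade $s$ lying in pocket $p$ has *value* $ns+p$. So the tickets of one guest have distinct values, and a higher grade means a higher value, whatever the pockets.

**The auction.** Repeat the following round forever, acting in all rooms at once.

1. Each guest *bids* his ticket of least value and goes to the room it names. The ticket stays in its pocket.
2. In each occupied room, the bid of highest grade *wins*. The other bids *lose* and are torn up.
3. The winner fills all the empty pockets of the losers in his room, using his tickets other than the winning one. The losers then leave.

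To make step 3 definite, the winner serves the losers in order of the grades they bid, and pockets are emptied and filled in numerical order.

A winner keeps his bid and receives nothing. He therefore stays in his room and makes the same bid in the next round.

**Claim 1.** *Every round can be completed.*

Suppose the earlier rounds were completed. Then everyone has a ticket to bid, since winners kept their bids and losers were refilled.

Guests have entered and left rooms only with full pockets. So after step 2, the number of empty pockets in an occupied room equals the number of tickets ever torn up there. These are all tickets for that room, and the current winning ticket is not among them, so there are at most $n-1$ of them. Hence if the winner has $e$ empty pockets, the losers have at most $n-1-e$ in total. The winner has exactly $n-1-e$ tickets to spare, so step 3 is possible.

**Claim 2.** *A loser's next bid has greater value than his losing bid.*

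The loser bid his least ticket, so the tickets he keeps have greater value. The winner also bid his least ticket, so every ticket he gives away has at least the winning grade, which is higher than the losing grade. Thus every ticket the loser now holds has greater value than his losing bid had.

**Conclusion.** The value of a guest's bid lies in $\{0,\dots,n^2-1\}$. It is unchanged after a win and increases after a loss. So each guest $a$ loses only finitely often, and from then on he wins the same room in every round. Call that room $g(a)$.

Any two distinct guests both win in all sufficiently late rounds, and a room has at most one winner in each round. Hence $g$ is injective. ∎

## 3. An example

Take $n=3$, guests $P,Q,R$ and rooms $x,y,z$. Write $x_s$ for the ticket of grade $s$ for room $x$. The table shows the pockets at the start of each round. Bids are in brackets, and a dot is an empty pocket.

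| Round | $P$ | $Q$ | $R$ | Outcome |
|---|---|---|---|---|
| 1 | $[x_0]\;\;y_2\;\;z_2$ | $[x_1]\;\;x_2\;\;y_1$ | $[y_0]\;\;z_0\;\;z_1$ | $Q$ beats $P$ and gives him $x_2$ |
| 2 | $[x_2]\;\;y_2\;\;z_2$ | $[x_1]\;\;\cdot\;\;y_1$ | $[y_0]\;\;z_0\;\;z_1$ | $P$ beats $Q$ and gives him $y_2,z_2$ |
| 3 | $[x_2]\;\;\cdot\;\;\cdot$ | $y_2\;\;z_2\;\;[y_1]$ | $[y_0]\;\;z_0\;\;z_1$ | $Q$ beats $R$ and gives him $y_2$ |
| 4 | $[x_2]\;\;\cdot\;\;\cdot$ | $\cdot\;\;z_2\;\;[y_1]$ | $y_2\;\;[z_0]\;\;z_1$ | Everyone wins |

So $g$ sends $P,Q,R$ to $x,y,z$. When $A$ is infinite there need not be a round in which everyone wins. The proof requires only that each guest eventually settles.

## 4. Remarks

**Axioms used.** Doyle and Qiu note that their construction is canonical and needs none of Choice, Power Set or Infinity [3, §2.3]. The same is true here.

A position of the auction is a partial injection from $n\times A$ to $n\times B$, and each position explicitly determines the next. The position in round $t$ is therefore defined by finite recursion. Let $g_t(a)$ be the room for which $a$ bids in that round. Then

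$$
g=\{(a,b)\in A\times B : g_t(a)=b \text{ for all sufficiently large natural numbers } t\}
$$

exists by Separation. The rules use only $f$ and the order on $\{0,\dots,n-1\}$, so the construction commutes with every relabelling of $A$ and of $B$.

**The bound $n(n-1)$.** A losing bid has grade at most $n-2$, so its value lies in $\{0,\dots,n(n-1)-1\}$. The losing bids of one guest have strictly increasing values, and $g_t(a)$ can change only after a loss. Hence it changes at most $n(n-1)$ times.

**Comparison.** The table summarizes what each proof requires.

| | Long Division | Short Division | The auction |
|---|---|---|---|
| Infinite constructions | $n-1$ successive games, or $O(\log n)$ with a halving trick | One game, then Hilbert hotel shifts | One |
| Analysis of the limit | Every hand stabilizes, with no misplaced card of the suit being removed | The cards that never settle have disjoint infinite tracks | A bounded nondecreasing sequence of integers is eventually constant |
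| Work left after the first limit | Divide by a smaller $n$ | Find room for the cards that never settled | None |

## References

1. F. Bernstein, Untersuchungen aus der Mengenlehre, *Math. Ann.* **61** (1905), 117–155.
2. P. G. Doyle and J. H. Conway, Division by three (1994), arXiv:math/0605779.
3. P. G. Doyle and C. Qiu, Division by four (2015), arXiv:1504.01402.
4. D. Gale and L. S. Shapley, College admissions and the stability of marriage, *Amer. Math. Monthly* **69** (1962), 9–15.
5. A. Lindenbaum and A. Tarski, Communication sur les recherches de la théorie des ensembles, *C. R. Soc. Sci. Lett. Varsovie, Cl. III* **19** (1926), 299–330.
6. P. Lutz, Conway and Doyle can divide by three, but I can't (2023), arXiv:2309.11634.
7. R. E. Schwartz, Pan Galactic Division, *Math. Intelligencer* **37** (2015), arXiv:1504.02179.
8. W. Sierpiński, Sur l'égalité $2m=2n$ pour les nombres cardinaux, *Fund. Math.* **3** (1922), 1–6.
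9. W. Sierpiński, Sur l'implication $(2m\le 2n)\to(m\le n)$ pour les nombres cardinaux, *Fund. Math.* **34** (1947), 148–154.
10. A. Tarski, Cancellation laws in the arithmetic of cardinals, *Fund. Math.* **36** (1949), 77–92.
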